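# No dichotomy for constraint satisfaction with finitely many forbidden patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central problem in the study of binary constraint satisfaction by forbidden patterns is to classify the classes they define as tractable or NP-complete. We show that no such classification exists for finite sets of patterns. If P ≠ NP, finite sets of patterns define infinitely many inequivalent NP-intermediate problems, and the tractable finite sets are not recursively enumerable. Under the Exponential Time Hypothesis, one explicit finite set defines a problem of complexity $N^{\Theta(\log N)}$. Unconditionally, it is undecidable whether a finite set of patterns is a sound variable elimination rule. The patterns use no order on variables or values, and domains of size three suffice.

## 1. Introduction

### Setting

A binary CSP *instance* has finitely many variables, with nonempty, finite, pairwise disjoint domains. Domain elements are called *points*, and $N$ denotes their total number. Two points of different variables either are *compatible* or *conflict*. A *solution* chooses pairwise compatible points, one for each variable. An instance is *arc consistent* if every point is compatible with some point of every other variable.

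A *pattern* is defined like an instance, except that some pairs may be left unspecified. It *occurs* in an instance if its points can be mapped to points of the instance so that all specified compatibilities and conflicts are preserved, and two points go to the same variable exactly when they come from the same variable. This is the standard definition [9, 10]. On arc-consistent instances it agrees with that of [6].

For a finite set $F$ of patterns, an instance is *$F$-free* if no member of $F$ occurs in it. This can be tested in polynomial time. We write $\mathrm{CSP}(\overline F)$ for the language of satisfiable $F$-free instances.

### Previous results

Restrictions of the CSP by a finite constraint language have a P/NP-complete dichotomy (Bulatov [1], Zhuk [2]). Tractable restrictions on the constraint structure were characterised by Grohe [3]. Forbidden patterns were introduced to obtain such results for restrictions that mix the two. The best results so far treat special families of patterns.

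- Cohen, Cooper, Creed, Marx and Salamon [4] proved a dichotomy for one connected pattern that specifies only conflicts. They left the general dichotomy open.
- Cooper and Escamocher [5] proved a dichotomy for one pattern on two constraints. They posed the problem of characterising all tractable classes defined by forbidden patterns.
- Cohen, Cooper, Escamocher and Živný [6] classified the single irreducible patterns whose absence allows a variable or value to be eliminated. They asked for a characterisation of more general local elimination rules. Further rules appear in [7].
- Solvability by arc consistency and by singleton arc consistency was studied for special families in [8, 9].

Following Ladner [11], non-dichotomy is known for formalisms in which forbidden configurations constrain the *solution* [12, 13]. Here the problem is fixed, and the patterns restrict only the *input*. For the related problem of a fixed finite-template CSP whose inputs admit no homomorphism from finitely many given structures, a dichotomy does hold (see [14]). To my knowledge, no intermediate class and no undecidability result was known for $\mathrm{CSP}(\overline F)$.

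### New results

**Theorem 1 (no dichotomy).**

1. If P ≠ NP, there are finite sets $F$ such that $\mathrm{CSP}(\overline F)$ is neither in P nor NP-hard. Infinitely many of these problems are pairwise inequivalent under polynomial-time Turing reductions.
2. There is an explicit finite $F$ such that $\mathrm{CSP}(\overline F)$ is solvable in time $N^{O(\log N)}$, but not in time $N^{o(\log N)}$ unless 3-SAT on $v$ variables is solvable in time $2^{o(v)}$.

Consider a finite set of patterns, each with a distinguished variable. As in [6], call it a *variable elimination rule* if the following holds for every arc-consistent instance $I$ and variable $x$: if no member occurs with its distinguished variable at $x$, and $I$ without $x$ is satisfiable, then $I$ is satisfiable.

**Theorem 2 (no effective classification).**

1. If P ≠ NP, neither the finite sets $F$ with $\mathrm{CSP}(\overline F)\in{}$P nor those with $\mathrm{CSP}(\overline F)$ NP-complete are recursively enumerable.
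2. It is undecidable, given a finite $F$, whether every arc-consistent $F$-free instance is satisfiable.
3. It is undecidable whether a finite set of patterns with distinguished variables is a variable elimination rule.

Both theorems follow from one construction. A *marking machine* is a deterministic Turing machine with one tape, whose squares are numbered $1,2,\dots$. It starts at time 1 on square 1 of a blank tape and runs forever. Some nonblank symbols are *marked*, and a marked symbol is never overwritten by an unmarked one. Let $g(t)$ be the length of the longest marked prefix of the tape at time $t$. Then $g$ is nondecreasing and $g(t)\le t$.

**Theorem 3.** From a marking machine $M$ one can compute a finite set $F_M$ of patterns with the following properties.

- **(a)** $\mathrm{CSP}(\overline{F_M})$ is decidable in time $2^{O(g(N))}N^{O(1)}$.
- **(b)** Given $k,m$ with $2\le k\le g(m)$, and a 3-CNF formula with $n$ clauses and $k-1$ variables, one can construct in time $\mathrm{poly}(n,m)$ an equisatisfiable, arc-consistent, $F_M$-free instance with domains of size at most 3.
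- **(c)** If $g\equiv0$, every arc-consistent $F_M$-free instance is satisfiable.

The difficulty is (a). An $F$-free class is closed under deleting variables and points, so ordinary padding can be deleted. It also contains every instance that looks locally like a member, so small hard pieces may be glued into large ones.

To meet the first problem, we record the computation of $M$ in redundant implications along a chain of equalities. The chain transmits a signal only as far as the record is intact. For the second, we do not try to exclude every unintended gluing. We show that the surviving gluings satisfy an *alignment* condition, and that aligned instances are easy.

## 2. Deducing Theorems 1 and 2

Write $L_M=\mathrm{CSP}(\overline{F_M})$. Our machines keep their marks on a separate track. A machine *marks steadily* during a computation if it marks one more square after each step of that computation. If it eventually marks steadily forever, then $g(t)=\Omega(\sqrt t)$, and $L_M$ is NP-complete by (b). If it eventually stops marking, then $L_M\in{}$P by (a).

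**Proof of Theorem 1.** (1) Let $A_1,\dots,A_r$ be decidable languages outside P. We construct $M$ so that $L_M\notin{}$P and no $A_i$ reduces to $L_M$. The statement follows by starting with $A_1=\mathrm{SAT}$ and repeatedly adding the language just constructed.

We use Ladner's diagonalisation [11]. By the recursion theorem, $M$ may use its own description, so it can compute $F_M$ and decide $L_M$ by brute force. It works through a list of all tasks of the following two kinds.

- For a clocked polynomial-time machine, search for an input on which it disagrees with $L_M$. Mark steadily during the search.
- For a clocked polynomial-time oracle machine and an index $i$, search for an input on which that machine, with oracle $L_M$, disagrees with $A_i$. Mark nothing during the search.

If a task of the first kind never ends, $L_M$ is NP-complete and in P. If a task of the second kind never ends, $L_M$ and hence $A_i$ are in P. Both are impossible, so every task ends.

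(2) Let $M$ run a binary counter and mark the first $\ell^2$ squares when the counter reaches length $\ell$. Then $g(t)=\Theta(\log^2t)$, and (a) gives the upper bound. By (b), formulas on $v$ variables reduce to instances with $N=2^{O(\sqrt v)}$, which gives the lower bound. ∎

**Proof of Theorem 2.** Given a Turing machine $T$, let $M_1$ simulate $T$ on empty input and mark steadily until $T$ halts. Let $M_2$ simulate $T$, mark nothing until $T$ halts, and mark steadily afterwards. If P ≠ NP, then $T$ runs forever iff $L_{M_1}$ is NP-complete, iff $L_{M_2}\in{}$P. This proves (1).

If $T$ runs forever, every arc-consistent $F_{M_2}$-free instance is satisfiable by (c). If $T$ halts, (b) applied to an unsatisfiable formula gives a counterexample. This proves (2).

For (3), form $F^*$ from $F$ as follows. For each $P\in F$, include $P$ with each choice of distinguished variable. Also include $P$ with a new distinguished one-point variable whose pairs are all unspecified. For any variable $x$, no member of $F^*$ occurs at $x$ iff the instance is $F$-free. Deleting variables preserves arc consistency and $F$-freeness. By induction on the number of variables, $F^*$ is therefore a variable elimination rule iff every arc-consistent $F$-free instance is satisfiable. Now apply (2). ∎

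## 3. The forbidden patterns

Fix $M$. Let $\Gamma$ be the set of possible contents of a square: a symbol, together with the state if the square is scanned. For $1\le s\le t$, let $\tau_M(s,t)$ be the content of square $s$ at time $t$. There is a function $f$ such that $\tau=\tau_M$ satisfies

$$\tau(s,t+1)=f\big(\tau(s-1,t),\tau(s,t),\tau(s+1,t)\big)\qquad(1\le s\le t+1).\tag{1}$$

Here $\tau(0,t)$ is read as an end marker, and $\tau(s',t)$ as blank for $s'>t$. Identify $\{0,1\}\times\Gamma$ with $\{1,\dots,q\}$, and put $b=q+13$.

### 3.1 Models

A *model* is an instance built as follows from integers $n\ge1$ and $2\le k\le m$, and a labelling $\tau$.

**Variables.** There are $n$ *selectors*, each with three points numbered $1,2,3$. Each selector point has its own *wire*, a sequence of $km$ *cells* numbered from 1. Each cell is a sequence of $b$ variables. A wire variable has a *place* in its wire (from 1 to $kmb$) and a *position* in its cell (from 1 to $b$).

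Cell $jm+i+1$, where $0\le i<m$, has *zone* $j$ and *index* $i$. Cells of index 0 are *leaders*. The last variable of a cell is its *contact*, and has the zone and index of the cell.

**Points.** Every wire variable $x$ has an *off point* $0_x$. Its other points are *on points*.

- A variable that is not a contact has one on point.
- A zone-0 contact in the wire of selector point $c$ has one on point, of *colour* $c$.
- Any other contact has two on points, of colours True and False.

The contacts are partitioned into *hubs*. For each selector, the zone-0 contacts of its three wires form a hub. For each $j\ge1$, the zone-$j$ contacts of all wires form a hub.

**Labels.** For cells $s\le t$ of one wire, write $s\triangleright t$ if

$$\mathrm{zone}(t)=\mathrm{zone}(s)+\mathrm{index}(s).$$

In particular, $s\triangleright s$ iff $s$ is a leader. The labelling $\tau$ assigns an arbitrary $\tau(s,t)\in\Gamma$ to each pair $s\le t$ in each wire. The *label* $\lambda(s,t)\in\{1,\dots,q\}$ consists of the truth value of $s\triangleright t$ and the symbol $\tau(s,t)$.

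**Gaps and arcs.** The following pairs of variables in a wire are *gaps*:

- positions 1 and 4 of a cell, and positions 1 and 6 of a cell;
- position $6+\lambda(s,t)$ of cell $s$ and position $b-1$ of cell $t$, for $s\le t$.

Gaps of the second kind join variables at distance at least 6. Call positions $4$, $6$ and $b-1$ *upper*. The later member of a gap is upper, the earlier member is not, and no two consecutive variables are upper.

There is an *arc* $x\to y$ if $y$ is the next variable after $x$ in a wire. There is also an arc $x\to y$ if $y$ is earlier than $x$ in the same wire and the two do not form a gap.

**Conflicts.** The conflicts are exactly the following.

- **(C1)** A selector point conflicts with the off point at place 1 of its wire.
- **(C2)** For each arc $x\to y$, every on point of $x$ conflicts with $0_y$.
- **(C3)** On points of different colours, in distinct contacts of the same hub, conflict unless the contacts have the same nonzero index.

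### 3.2 Definition of $F_M$

A *fragment* is the restriction of a model to its selectors and a set $T$ of cells, provided that the following hold in each wire.

- **(T1)** If cell 1 is in $T$, then $\tau(1,1)=\tau_M(1,1)$.
- **(T2)** Equation (1) holds whenever $T$ contains all those cells among $s-1,s,s+1,t,t+1$ that lie in $[1,t+1]$.
- **(T3)** If $s\le k$ and cells $s$ and $m$ are in $T$, then $\tau(s,m)$ has a marked symbol.

Put $K=10^4b^2$. **Let $F_M$ consist of all instances with at most $K$ points, up to isomorphism, that occur in no fragment.**

This set is computable. An occurrence of an instance with at most $K$ points needs at most $K$ selectors and $K$ cells, and dropping cells preserves (T1)–(T3). The isomorphism type of such a small fragment, and the validity of (T1)–(T3), are determined by finitely many data. These are the wires containing its cells, the values of $\tau$ on them, and the truth values of finitely many linear conditions on $m$, $k$ and the cells' zones and indices. Whether given data can be realised is a question of Presburger arithmetic, which is decidable.

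### 3.3 Proof of Theorem 3(b)

Take the model with parameters $n,k,m$ and $\tau=\tau_M$ in every wire. Since $k\le g(m)$, the whole model is a fragment. So it and all its sub-instances are $F_M$-free.

Associate selectors with clauses and selector points with their literals. If a literal is on the formula variable $j\in\{1,\dots,k-1\}$, delete the colour that falsifies it from all zone-$j$ contacts of its wire.

In a solution, the wires of the chosen selector points are entirely on. By (C3), the contacts of their zone-$j$ leaders all have the same colour. These colours give a satisfying assignment. Conversely, given a satisfying assignment, choose a true literal in each clause. Turn on its wire with the colours given by the assignment, and turn all other wires off.

The instance is arc consistent. A selector point is compatible with all on points and with all points of other selectors. An off point is compatible with all off points and with at least two points of each selector. An on point is compatible with all selector points and with the off points of other wires. In each other variable of its own wire it is compatible with an on point, of the same colour if necessary. ∎

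## 4. The structure of an $F_M$-free instance

### 4.1 Reduction and embeddings

Let $J$ be arc consistent and $F_M$-free. Two points of one variable are *twins* if they have the same conflicts. One of two twins can be deleted without affecting satisfiability.

For points of different variables, write $u\Rightarrow v$ ("$u$ *forces* $v$") if $v$ is the only point of its variable compatible with $u$. Say that $u$ *branches* at a variable $w$ if it conflicts with some point of $w$ and is compatible with at least two. Let $C(u)$ be the set of points reachable from $u$ by forcing, including $u$. An *obstacle* for $u$ is either a branching point in $C(u)$ or two distinct points of one variable in $C(u)$.

Suppose $u$ has no obstacle. If $v\in C(u)$ conflicts with $v'$, then $v$ forces another point of the variable of $v'$. So that variable meets $C(u)$, and $v'\notin C(u)$. Thus the points of $C(u)$ are compatible with each other and with all points of variables not meeting $C(u)$. We may delete all variables meeting $C(u)$. This is the familiar propagation step for 2-SAT [15].

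Both deletions preserve arc consistency, $F_M$-freeness, satisfiability and unsatisfiability. Call $J$ *reduced* if neither applies. **Throughout this section $J$ is reduced.** A point without conflicts has no obstacle, so every point has a conflict. By arc consistency, every domain then has at least two points.

An *embedding* of a set $X$ of variables is an occurrence in a fragment of the restriction of $J$ to $X$, with full domains, that is injective on points. It is an isomorphism onto its image, which we call a *piece*.

**Lemma 4.** Every domain has at most three points, and every set of at most $K/6$ variables has an embedding.

*Proof.* Every sub-instance of $J$ with at most $K$ points occurs in a fragment. Any two points of a variable are distinguished by a third point, which conflicts with exactly one of them. If we include this third point, the two get distinct images. Domains in models have at most three points, so the same holds in $J$. For the second statement, each variable contributes at most three points and three distinguishing points. ∎

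A piece is arc consistent and has domains of size at least two. Call a wire variable of a piece *live* if its off point is in the piece, and *stuck* otherwise. A stuck variable is a contact with just the points True and False. Call two variables *tied* if they have points $u,v$ with $u\Rightarrow v\Rightarrow u$. Every piece has the following two properties.

**(P1)** If $x\to y$ and $y$ is live, then $x$ is live and $0_y\Rightarrow0_x$. Every conflict of an off point arises from such an arc or from (C1).

Indeed, $0_x$ is the only point of $x$ that can be compatible with $0_y$.

**(P2)** Consecutive live variables are tied. Two stuck variables are either tied or have no conflict. There are no other ties.

The first two claims follow from (C2) and (C3). For the third, a tie gives two conflicts with no point in common. Unless both variables are contacts, this requires arcs in both directions and both off points, so the variables are consecutive and live. Now let $x,y$ be tied contacts, named so that there is no arc $y\to x$. If $x$ were live, $0_x$ would be compatible with every point of $y$. It would then be the only point of $x$ that $y$ could force, and it would force nothing in $y$. So $x$ is stuck. Then $y$ is stuck too, by (P1) if $x\to y$, and by symmetry otherwise.

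### 4.2 Recovering the role of each variable

A *window* in a piece is a set of at most $2b$ consecutive live variables that includes a whole cell. A *window of $J$* is a set of variables that some embedding maps onto a window.

**Lemma 5.** Every embedding of a window of $J$ maps it onto a window. All these embeddings agree on the position and the off point of each variable.

*Proof.* List the variables as $y_1,\dots,y_r$ in the order given by one embedding onto a window. Consecutive variables are tied, whereas $y_1,y_3$ have a conflict and are not tied. By (P2), any embedding therefore maps $y_1,\dots,y_r$ to consecutive live variables of one wire, in the same or the reverse order.

Two live variables of a wire have no conflict exactly when they form a gap. The only gaps at distances 3 and 5 are positions $(1,4)$ and $(1,6)$ of a cell. The window contains two such gaps with a common earlier end, and two such gaps never have a common later end. This excludes reversal and fixes all positions.

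Finally, the conflicts between $y_i$ and $y_{i+2}$ are exactly those between the off point of $y_i$ and the on points of $y_{i+2}$. This determines both off points. ∎

**Lemma 6.** Each variable $x$ belongs to a set $B_x$ of at most $43b$ variables with the following property. If some embedding of $B_x$ makes $x$ live, then $x$ lies in a window contained in $B_x$.

*Proof.* For each point $u$ of $x$, choose an obstacle and shortest forcing paths from $u$ to its one or two points. Truncate each path after $7b$ steps. Put into $B_x$ the variables on the truncated paths and, for each branching obstacle, a variable at which it branches. Then $|B_x|\le6(7b+1)\le43b$.

Fix an embedding of $B_x$ that makes $x$ live, at place $p$, and work in its image. Let $p^*=\max(1,p-2b+1)$. By (P1), an off point at a place above 1 does not branch. It forces only off points of the same wire, at most one place lower.

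*We claim that a truncated path from $0_x$ reaches place $p^*$.* Otherwise, all points on these paths are off points at places above $p^*$. They do not include the chosen obstacle, so some truncated path $u_0,\dots,u_{7b}$ has full length.

Fewer than $2b$ of its points lie at places below $p$. Hence three consecutive points among $u_2,\dots,u_{7b}$ lie at places above $p$. The path is shortest, so $u_0=0_x$ forces none of the three. Each of their variables therefore forms a gap with $x$, and is upper. Upper variables are never consecutive, so the three places increase. The first and third variables are both upper, so they do not form a gap. Then the first point forces the third, although the path is shortest. This proves the claim.

Since paths descend by at most one place per step, all places $p^*,\dots,p$ are occupied by live variables. If $p\ge b$, they form the required window.

Suppose $p<b$. Places $1,\dots,p$ are live, and it suffices to show that places $p+1,\dots,b$ are too. Otherwise, let $p'\le b$ be the first place not occupied by a live variable of the piece. On points at places below $p'$ conflict only with off points at places below $p'$, and these variables have two points each. So these on points force only one another, do not branch, and belong to distinct variables. There are fewer than $b$ of them, so the chosen paths from the on point of $x$ stay among them and are not truncated. They cannot end at the chosen obstacle, a contradiction. ∎

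Call a variable $x$ of $J$ *live* if it lies in a window $X$. In that case, embedding $B_x\cup X$ and applying Lemmas 5 and 6 shows that $x$ lies in a window inside $B_x$. Hence every embedding of $B_x$ makes $x$ live exactly when $x$ is live in $J$. All these embeddings then agree on its *position* and *off point*.

If $x$ is not live, choose a conflict between a point of $x$ and a point $v$ of some variable $y$. By (P1), an embedding of $B_x\cup B_y$ makes $x$ a selector if $v$ is an off point, and makes $x$ stuck otherwise. Call $x$ a *selector* or *stuck* accordingly.

An embedding is *faithful* if it preserves these three kinds of variable, and the positions and off points of live variables. By adding at most $86b$ variables for each given variable, applying Lemma 4 and restricting, we obtain:

> Every set of at most $15b$ variables has a faithful embedding.

From now on all embeddings are faithful, and all embedded sets are within this bound.

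### 4.3 Recovering the wires

For live variables of $J$, write $x\to y$ if the on points of $x$ conflict with $0_y$. Call $y$ the *successor* of $x$ if they are tied and the position of $y$ is one more than that of $x$, modulo $b$. By (P2), in any embedding this means exactly that $y$ is next after $x$ in a wire. So successors and predecessors are unique.

Embedding also shows that each selector point $c$ has exactly one conflict. It is with the off point of a live variable $y_1$ that has position 1, has no predecessor, and conflicts with no other selector point. The *wire of $c$* is the maximal sequence $y_1,y_2,\dots$ of successors. Wires have no repeated variables and are pairwise disjoint.

Divide each wire into *cells* of $b$ variables, leaving a remainder of fewer than $b$ variables. There is at least one cell, since $y_1$ lies in a window. The last variable of a cell is its *contact*.

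**Lemma 7.**

1. If $y$ lies on a wire and $y\to x$, then $x$ lies on the same wire.
2. Every live variable lies on a wire.
3. An embedding maps cells of one wire to cells of one wire, in the same order, and maps consecutive cells to consecutive cells. If the selector is included, cell 1 goes to cell 1.

*Proof.* (1) Suppose $x$ is not on the wire, and take the least $i$ with $y_i\to x$. Embed $x$, the selector, and those of $y_i,y_{i-1},y_{i-2}$ that exist. As $x$ is not the successor of $y_i$, its image is earlier in the same wire, and so precedes all these variables. This is impossible if $i\le3$. If $i>3$, one of $y_{i-1},y_{i-2}$ is not upper and so has an arc to $x$. This contradicts the choice of $i$.

(2) Let $x$ be live. By (P1), an off point with no selector conflict does not branch and forces only off points. Since $0_x$ has an obstacle, some path $0_x=0_{x_0}\Rightarrow\dots\Rightarrow0_{x_r}$ ends at a point with a selector conflict. Then $x_r$ starts a wire and $x_r\to\dots\to x_0$. Apply (1).

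(3) Successors are preserved, which gives the claim about consecutive cells, and (C1) gives the claim about cell 1. For cells $s<t$, the contact of $t$ has an arc to the contact of $s$. For $t=s+1$ this follows by embedding both cells, and it passes from $t$ to $t+1$ by embedding $s,t,t+1$. This arc places the images of $s$ and $t$ in the same wire, in that order. ∎

The ties make each wire entirely on or entirely off in any solution. By Lemma 7, a conflict involving an off point either lies within a wire or joins a wire to its selector point. All other conflicts are between on points of contacts or stuck variables.

For cells $s\le t$ of a wire, Lemma 7(3) shows that exactly one $\ell\in\{1,\dots,q\}$ has no arc from position $b-1$ of $t$ to position $6+\ell$ of $s$. This defines $\lambda(s,t)=\ell$ in $J$, and hence $\triangleright$ and $\tau$. Embeddings of the two cells preserve the label.

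Call $s$ a *leader* if $s\triangleright s$. Cell 1 is a leader. A *zone* consists of a leader and the cells following it, up to but excluding the next leader.

**Lemma 8.**

1. Let $h$ be a leader, and let cell $t$ lie $i\ge0$ zones after the zone of $h$. Then cell $h+i$ is in the zone of $h$, and $h+i\triangleright t$.
2. Every wire has at most $\max(1,g(N))$ zones.

*Proof.* (1) Use induction on $t$, starting from $t=h$. Suppose the claim holds for $t$, put $s=h+i$, and embed $s,s+1,t,t+1$. If $t+1$ is not a leader, then $s\triangleright t+1$. If it is a leader, then in the model

$$\mathrm{index}(s)+1=\mathrm{zone}(t+1)-\mathrm{zone}(s)\le k-1\le m-1.$$

So $s+1$ is not a leader, and $s+1\triangleright t+1$.

(2) Embedding the selector, cell 1 and the cells named in (T2) shows that the wire satisfies (T1) and every instance of equation (1). Hence $\tau=\tau_M$ on the wire.

Suppose the wire has $r\ge2$ zones, the first of which has $m'$ cells. Let $1\le s\le r$, and let $t$ be the $s$-th leader. By part (1), we have $s\le m'$, $s\triangleright t$, $1\triangleright s$ and $1\triangleright m'$.

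Embed the selector and cells $1,s,m',m'+1,t$. The images of $s$ and $m'$ lie in zone 0. Since $m'+1$ is a leader, $m'$ goes to cell $m$. Since $s\triangleright t$, the image of $s$ has index at most $k-1$. By (T3), $\tau_M(s,m')$ is marked. This holds for all $s\le r$, so $r\le g(m')\le g(N)$. ∎

### 4.4 Clashes, and proof of Theorem 3(c)

Two variables *clash* if an on point of one conflicts with an on point of the other. Every embedding sends clashing variables to the same hub. When we speak of the points or clashes of a cell, we mean those of its contact. When we embed a cell, we embed all of it.

**Lemma 9.** In the clash graph on leaders, and in the clash graph on stuck variables, every component has diameter at most 2. Each component of stuck variables is satisfiable on its own.

*Proof.* Suppose there is an induced path $x_1x_2x_3x_4$, and embed it. It lies in one hub. Two leaders in a hub fail to clash exactly when each has a single on point and the colours agree. Two stuck variables in a hub fail to clash exactly when they have the same nonzero index. In either case, since $x_1$ clashes with neither $x_3$ nor $x_4$, the variables $x_3$ and $x_4$ do not clash. This is a contradiction.

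The compatible pairs of two clashing stuck variables form a bijection. Fix a point $u$ in a stuck component and transport it along shortest paths to all variables of the component. Any two of the resulting points are compatible, since an embedding of both paths gives both points the colour of $u$. ∎

**Proof of Theorem 3(c).** We may assume that the instance is reduced. By Lemma 8, each wire has one zone, and each of its cells $t$ satisfies $1\triangleright t$. An embedding of $t$, cell 1 and the selector therefore puts the contact of $t$ in the hub of that selector, with the colour of its wire. It follows that a contact can clash only with contacts in other wires of the same selector.

Choose one point of each selector and turn on its wire. Turn all other wires off, and satisfy each stuck component by Lemma 9. This is a solution. ∎

## 5. The algorithm

Given an instance, check that it is $F_M$-free, enforce arc consistency, and reduce it. Reject if the check fails or a domain becomes empty. The kinds of variables, wires and labels can be computed in polynomial time, because $M$ is fixed and windows have bounded size.

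We also arrange the following property.

**(S)** Each on point of a leader is compatible with an on point of every other contact in its zone.

A point violating (S) is in no solution, since wires are entirely on or entirely off. Delete it and start again. After at most $N$ rounds we have rejected, or we have a reduced instance $J$ satisfying (S).

### 5.1 Groups of leaders

A *group* is a component of the clash graph on leaders. It is *trivial* if it has one member. By Lemma 9, whenever we embed a few leaders of one group, we can add common neighbours so that all of them go to one hub. In particular, distinct leaders of one wire belong to distinct groups, by Lemma 7(3).

Call two on points of leaders in a group *equivalent* if they are equal, or if they belong to different leaders and are compatible. In an embedding as above, this means that they have the same colour. So this is an equivalence relation with at most three classes. We call the classes the *values* of the group. For a leader $h$, let $S(h)$ be the set of values of its on points.

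Embed a selector $\gamma$ with the first cells of its wires. These cells have one on point each and clash pairwise. They therefore lie in one nontrivial group $H_\gamma$, and give distinct values $\mathrm{val}(c)$ to the points $c$ of $\gamma$.

**Lemma 10.** $J$ is satisfiable iff some assignment $\sigma$ of values to the nontrivial groups has the following property. For each selector $\gamma$ there is a point $c$ of $\gamma$ such that:

- $\sigma(H_\gamma)=\mathrm{val}(c)$;
- $\sigma(H)\in S(h)$ whenever a leader $h$ of the wire of $c$ lies in a nontrivial group $H$.

*Proof.* In a solution, all leaders of a group that are on use the same value. Let $\sigma$ take this value, or any value if none is on. The points $c$ chosen by the solution then have the required property.

Conversely, extend $\sigma$ arbitrarily to trivial groups. Give each selector its point $c$, turn on these wires, and turn off the others. Give each leader of an on wire the point whose value is prescribed by $\sigma$. This point is the *anchor* for its zone, and is its own anchor. By (S), give each other contact in the zone an on point compatible with the anchor.

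Now consider a stuck component. If it clashes with a contact of an on wire, take the anchor of one such contact. By arc consistency, give each variable of the component a point compatible with this anchor. Otherwise, satisfy the component by Lemma 9.

The only possible conflict is between two anchored points. An anchored point is connected to its anchor by at most two cells of one zone and a clash path through at most three stuck variables. Any embedding of these puts the point and its anchor in the same hub, by Lemma 8(1). It also gives them the same colour, by (C3), because the anchor has index 0.

So if two anchored points conflicted, a joint embedding would give their anchors the same hub and different colours. The anchors would then be conflicting points of two leaders. These leaders would lie in one group and use different values, contrary to their choice from $\sigma$. ∎

The next lemma restricts the ways in which wires can be glued together.

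**Lemma 11 (alignment).** Let $h,h'$ be clashing leaders, and let $i\ge1$. Suppose their wires have leaders $t,t'$, respectively, exactly $i$ zones later. Then $t,t'$ lie in the same group, or both lie in trivial groups.

*Proof.* Let $u,u'$ be conflicting on points of $h,h'$. For $1\le e\le i$, Lemma 8(1) puts cells $h+e$ and $h'+e$ in the zones of $h$ and $h'$. By (S), they have on points $u_e$ and $u'_e$ compatible with $u$ and $u'$, respectively.

Consider any embedding containing $h,h',h+e,h'+e$. All four contacts lie in one hub, since $h\triangleright h+e$ and $h'\triangleright h'+e$. The points $u_e,u'_e$ have the colours of $u,u'$, which differ. By (C3),

$$u_e,u'_e\text{ are compatible}\iff h+e\text{ and }h'+e\text{ receive the same index}.\tag{2}$$

For $e=1$, both indices are 1. If $u_e,u'_e$ are compatible and $e<i$, embed the two next cells as well. By (2), these also receive equal indices, so $u_{e+1},u'_{e+1}$ are compatible. By induction, $u_i,u'_i$ are compatible.

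Now take any embedding containing $h,h',h+i,h'+i,t,t'$. Cells $h+i$ and $h'+i$ receive the same zone and the same nonzero index. By Lemma 8(1), $h+i\triangleright t$ and $h'+i\triangleright t'$. So $t,t'$ receive the same nonzero zone, and lie in one hub.

If $t,t'$ clash, we are done. Otherwise each has a single on point, and the colours agree. Adding any other leader to the embedded set shows that it clashes with $t$ iff it clashes with $t'$. Thus $t,t'$ have a common neighbour, or both are isolated. ∎

### 5.2 Aligned nogoods

A *nogood* is a sequence $(H_1,a_1)\cdots(H_e,a_e)$ of variable–value pairs with distinct variables. It forbids every assignment containing all these pairs. Two sequences are *comparable* if one is a prefix of the other.

Call a set of nogoods *aligned* if the following holds. Whenever two nogoods give different values to a variable $H$, the sequences of variables that follow $H$ in them are comparable.

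We express the condition of Lemma 10 by nogoods whose variables are the nontrivial groups. For each selector $\gamma$, include $(H_\gamma,a)$ for every value $a$ that is not $\mathrm{val}(c)$ for any point $c$ of $\gamma$.

For each wire, let $h_1,\dots,h_r$ be its leaders in nontrivial groups, in order, and let $H_1,\dots,H_r$ be these groups. Here $h_1$ is the first cell and $S(h_1)$ is a singleton. For $2\le e\le r$, include all nogoods

$$(H_1,a_1)\cdots(H_e,a_e)\qquad\text{with } a_j\in S(h_j)\text{ for }j<e,\quad a_e\notin S(h_e).$$

By Lemma 10, this system is satisfiable iff $J$ is. By Lemma 8(2), its nogoods have length at most $L=\max(1,g(N))$. There are $O(NL3^L)$ of them.

The system is aligned. To see this, suppose two nogoods give $H$ different values. If $H$ is last in either, there is nothing to prove. Otherwise the two values belong to $S(h)$ and $S(h')$ for the corresponding leaders $h,h'\in H$. If $h=h'$, both nogoods follow the same wire. If $h\ne h'$, these leaders clash. By Lemma 11, the two wires then list the same nontrivial groups after $H$ until one of them ends.

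Theorem 3(a) now follows from the last lemma.

**Lemma 12.** Satisfiability of an aligned system of nogoods of length at most $L$, over domains of size at most 3, is decidable in time $2^{O(L)}$ times a polynomial in the size of the system.

*Proof.* **Step 1: shortening.** Suppose that for some variable $H$ there are nogoods $(H,a)\alpha_a$, one for each value $a$, whose tails $\alpha_a$ are consistent with one another. By alignment, each tail is a prefix of a longest tail $\alpha$. No solution can contain $\alpha$. Replace a nogood in this family that has tail $\alpha$ by $\alpha$ itself.

This preserves the solutions and alignment, and decreases the total length. Repeat while possible, and reject if an empty nogood appears. Afterwards:

$(*)$ No variable $H$ has nogoods $(H,a)\alpha_a$, one for each value $a$, with mutually consistent tails.

**Step 2: assigning variables.** We build a partial assignment $\rho$, initially empty. A nogood is *open* if it is consistent with $\rho$. For an unassigned variable $H$, call a value $a$

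- *blocked* if some open nogood starts with $(H,a)$ and has no other unassigned variable;
- *continuing* if some open nogood contains $(H,a)$ and, later, an unassigned variable.

Apply the following rules while possible.

- **(A)** If $a$ is neither blocked nor continuing, set $\rho(H)=a$.
- **(B)** If every value other than $a$ is blocked, set $\rho(H)=a$.

In both cases no open nogood starts with $(H,a)$. For (A) this is immediate. For (B) it follows from $(*)$, because the tails of the blocking nogoods are contained in $\rho$. So *the first variable of an open nogood is always unassigned*.

When the rules stop, each unassigned $H$ has two unblocked values, and both are continuing. Take open nogoods witnessing this. By alignment, their variable sequences after $H$ agree up to and including the next unassigned variable. Call that variable $\nu(H)$, and let $R(H)$ be the sequence of assigned variables in between.

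Any nogood containing $H$ differs at $H$ from one of the two witnesses. Its variable sequence after $H$ is therefore comparable with $R(H),\nu(H)$. Applying this repeatedly, the variable sequence of every open nogood is a prefix of

$$H,\ R(H),\ \nu(H),\ R(\nu(H)),\ \nu^2(H),\ \dots\tag{3}$$

for some unassigned $H$.

**Step 3: the assignments are safe.** We claim that every solution agrees with $\rho$ on every $R(H)$. Fix $H$ and one of its witnesses $W$, and use induction backwards along $R(H)$.

Let $G\in R(H)$. When $G$ was assigned, $W$ was open and $\nu(H)$ was unassigned, so $\rho(G)$ was continuing. Hence rule (B) was used. Each value $a\ne\rho(G)$ was blocked by a nogood $(G,a)\alpha$ with $\alpha$ contained in $\rho$.

This nogood and $W$ give $G$ different values, and $\alpha$ does not contain the unassigned variable $\nu(H)$. By alignment, all variables of $\alpha$ lie in $R(H)$ after $G$. By induction, every solution contains $\alpha$, and so cannot give $G$ the value $a$. This proves the claim.

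Now take any solution and overwrite it with $\rho$. A nogood that is not open cannot be violated by the result. By (3) and the claim, the overwrite changes no variable of an open nogood. So the result is a solution. Thus the system is satisfiable iff $\rho$ extends to a solution.

**Step 4: the remaining problem.** By (3), each open nogood constrains unassigned variables $H,\nu(H),\dots,\nu^j(H)$ with $j<L$. Consider the graph joining each unassigned $H$ to $\nu(H),\dots,\nu^{L-1}(H)$.

Each component of the map $\nu$ is a cycle with trees attached. Eliminate the tree vertices from the leaves inwards. Then eliminate the vertices of each cycle in order, keeping its first $L$ vertices until the end. Each vertex has at most $2L$ neighbours when it is eliminated, so the graph has treewidth at most $2L$. Dynamic programming along this order [16] decides whether $\rho$ extends, in time $3^{O(L)}$ times a polynomial. ∎

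This completes the proof of Theorem 3, and hence of Theorems 1 and 2.

## 6. Scope

Theorems 1 and 2 also hold when instances are restricted to domains of size at most three, since the instances of Theorem 3(b) have this form. For Theorem 1, three is optimal, because binary instances with two-element domains reduce to 2-SAT.

The sets $F_M$ are large, and they specify compatibilities as well as conflicts. The theorems do not decide whether there is a dichotomy for a *single* forbidden pattern. They show that no such dichotomy, and no effective classification of variable elimination patterns like that of [6], extends to all finite sets (assuming P ≠ NP for the former).
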